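\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{untheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}

\newcommand{\br}{\mathbb{R}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\UNil}{\mathrm{UNil}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\ray}{[0,\infty)}
\newcommand{\wt}{\widetilde}
\newcommand{\Li}{L^{\langle-\infty\rangle}}
\newcommand{\Evc}{E_{\mathrm{vc}}}

\begin{document}

\title{Equivariant approximate fibering over aspherical orbifolds}
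\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a triangulated manifold that is a cocompact classifying space for the proper actions of a group $\Gamma$, and let $\Gamma$ act freely and cocompactly on a manifold $W$ of dimension $>4$. Assume that $\Gamma$ satisfies the $K$-theoretic Farrell--Jones conjecture. We prove that there is an equivariant manifold approximate fibration $W\to X$ if and only if $W$ is finitely dominated and two obstructions vanish. They lie in the relative terms of the assembly maps in $K$-theory and $L$-theory. There is no restriction on torsion, curvature or cyclic subgroups. The infinite dihedral case yields a version of Farrell's fibering theorem for complex conjugation on the circle.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The model for this paper is the approximate form of Farrell's fibering theorem \cite{Farrell}; see also \cite{HR} and the introduction of \cite{FLS}.

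\begin{untheorem}[Farrell]
Let $M$ be a closed manifold of dimension $>5$, and let $f\colon M\to S^1$ be a map with connected infinite cyclic cover $\overline M$. The following are equivalent:
\begin{enumerate}
\item The map $f$ is homotopic to a manifold approximate fibration.
\item The space $\overline M$ is finitely dominated, and the Nil components of the fibering obstruction in $\Wh(\pi_1M)$ vanish.
\end{enumerate}
\end{untheorem}

Hughes and Khan \cite{HK} took up the equivariant theory for the infinite dihedral group $D_\infty$. They proved that if a finitely dominated manifold $W$ of dimension $>4$ has a cocompact, free, discontinuous $D_\infty$-action, then it has such an action for which there is a $D_\infty$-manifold approximate fibration $W\to\br$. Their construction changes the action. They offered it as a first step toward a $C_2$-equivariant fibering theorem, in which the action must be kept. That problem and Farrell's theorem lead to a common question:
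\begin{quote}
\emph{Suppose $\Gamma$ acts properly and cocompactly on a contractible manifold $X$, and freely and cocompactly on a manifold $W$. When is there a $\Gamma$-manifold approximate fibration $W\to X$?}
\end{quote}
In terms of quotients, the question is when the closed manifold $W/\Gamma$ approximately fibers over the aspherical orbifold $X/\Gamma$.

For torsion-free $\Gamma$, Weinberger \cite[14.4.4]{Weinberger} conjectured that a finite homotopy fiber suffices up to an obstruction of Nil type. Farrell and Jones \cite[Thm.~10.7]{FJ} had treated real hyperbolic bases when the relevant $K$-groups vanish. The strongest results are those of Farrell, L\"uck and Steimle \cite{FLS}, again for torsion-free $\Gamma$. They found one complete obstruction when $\Gamma$ satisfies the Farrell--Jones conjectures and its cyclic subgroups can be oriented compatibly with conjugation. They found a complete sequence of obstructions when the base is a nonpositively curved Riemannian manifold. Their method first fibers the product with a torus, a step that relies on the absence of UNil terms.

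We answer the question for every group that satisfies the $K$-theoretic Farrell--Jones conjecture, with or without torsion. The conjecture is always taken with coefficients in additive categories. It holds, in $K$-theory and in $L$-theory, for hyperbolic groups, CAT(0) groups, solvable groups and lattices in almost connected Lie groups; see \cite[\S2]{FLS}.

Put $\pi=\pi_1(W/\Gamma)$, and let $\pi$ act on $X$ through $\Gamma$. There is a standard additive category with involution $\cO$, recalled in Section~\ref{sec:prelim}, whose $K$-groups and $L$-groups are the relative terms of the assembly maps
\[
H_j^\pi(X;\bK)\longrightarrow K_j(\bz\pi),\qquad H_j^\pi(X;\bL)\longrightarrow \Li_j(\bz\pi).
\]
To a finitely dominated $W$ of dimension $m$ we assign an element $\tau(W)\in K_1(\cO)$. When it vanishes, we assign an element $\theta(W)\in L^s_{m+1}(\cO)$.

\begin{theorem}[Main Theorem]\label{thm:main}
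Let $\Gamma$ satisfy the $K$-theoretic Farrell--Jones conjecture. Let $X$ be a triangulated manifold with a cocompact simplicial action that classifies proper $\Gamma$-actions. Let $W$ be a connected topological manifold of dimension $m>4$ with a cocompact, free, discontinuous $\Gamma$-action. The following are equivalent:
\begin{enumerate}
\item There is a $\Gamma$-manifold approximate fibration $W\to X$.
\item There is a $\Gamma$-map $W\to X$ that is an approximate fibration when the action is forgotten.
\item The space $W$ is finitely dominated, $\tau(W)=0$, and $\theta(W)=0$.
\end{enumerate}
\end{theorem}

For instance, $\Gamma$ may be any discrete cocompact group of isometries of a Hadamard manifold $X$, since such an action can be triangulated \cite{Illman}. The proof is distributed over the paper as follows.

\begin{proof}
For $(1)\Longrightarrow(2)$, replace a test space $A$ by $\Gamma\times A$. The implication $(2)\Longrightarrow(3)$ is Proposition~\ref{prop:necessary}. The implication $(3)\Longrightarrow(1)$ is Theorem~\ref{thm:sufficient}, whose injectivity hypothesis is supplied by Lemma~\ref{lem:injective}.
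\end{proof}

The obstruction groups come from the infinite virtually cyclic subgroups of $\Gamma$. Such a subgroup has \emph{type I} if it maps onto $\bz$, and \emph{type II} if it maps onto $D_\infty$. Let $\Evc$ be the classifying space for the family of virtually cyclic subgroups of $\Gamma$.

\begin{theorem}[Nil and UNil]\label{thm:groups}
In Theorem~\ref{thm:main}, suppose that $\Gamma$ also satisfies the $L$-theoretic Farrell--Jones conjecture.
\begin{enumerate}
\item There are isomorphisms
\[
K_j(\cO)\cong H^\pi_j(\Evc,X;\bK),\qquad \Li_j(\cO)\cong H^\pi_j(\Evc,X;\bL).
\]
If $K_j(\cO)=0$ for all $j\le1$, then $L^s_{m+1}(\cO)\cong\Li_{m+1}(\cO)$.
\item If $\Gamma$ has no subgroup of type II, then $L^s_{m+1}(\cO)$ has an exhaustive increasing filtration whose quotients are subquotients of the Tate groups $\widehat H^*(C_2;K_j(\cO))$, $j\le1$.
\item If the subgroups of type I are orientable in the sense of \cite{LS}, then $L^s_{m+1}(\cO)=0$. This applies to hyperbolic groups without $2$-torsion.
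\end{enumerate}
\end{theorem}

By part (2), over any triangulable aspherical manifold whose group satisfies the Farrell--Jones conjectures, all the obstructions come from Nil groups. This is Weinberger's conjecture, in the form given to it in \cite{FLS}, without the hypotheses on curvature or cyclic subgroups. Subgroups of type II contribute Cappell's UNil groups, and these obstructions do occur (Example~\ref{ex:cappell}).

When $\pi$ is torsion-free there is no obstruction at all, even if $\Gamma$ has torsion. The next result may be read as a Seifert fibration theorem. It applies in particular to aspherical manifolds.

\begin{corollary}\label{cor:seifert}
Let $\Gamma$ act properly, cocompactly and simplicially on a contractible triangulated manifold $X$, and let $W$ be as in Theorem~\ref{thm:main}. Suppose that $\pi$ is torsion-free and satisfies the $K$- and $L$-theoretic Farrell--Jones conjectures. There is a $\Gamma$-manifold approximate fibration $W\to X$ if and only if $W$ is finitely dominated.
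\end{corollary}

Theorem~\ref{thm:groups} and Corollary~\ref{cor:seifert} are proved in Section~\ref{sec:groups}.

We return to the problem posed in \cite{HK}. Let $D_\infty$ act on $\br$ by $R(x)=-x$ and $T(x)=x+1$. A \emph{cross-section} of a two-ended manifold $W$ is a closed bicollared submanifold that separates the ends and whose inclusion is a homotopy equivalence.

\begin{theorem}[Dihedral Fibering]\label{thm:dihedral}
Let $C_2$ act freely on a closed manifold $\widehat M$ of dimension $m>4$, and on $S^1$ by complex conjugation. Let $f\colon\widehat M\to S^1$ be a $C_2$-map with connected infinite cyclic cover $W$, so that $D_\infty$ acts on $W$.
\begin{enumerate}
\item The map $f$ is $C_2$-homotopic to a $C_2$-manifold approximate fibration if and only if $W$ is finitely dominated and $\tau(W)$, $\theta(W)$ vanish.
\item Let $m>5$. The map $f$ is $C_2$-homotopic to an equivariant fiber bundle projection if and only if, in addition, $R$ and $TR$ have invariant cross-sections that differ by a compactly supported isotopy of $W$. If $\Wh(\pi_1W)=0$, the isotopy is not required.
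\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:dihedral}. Finding an invariant cross-section for a single reflection is a one-sided splitting problem of Browder--Livesay type \cite[\S12C]{Wall}, which we do not analyze further.

The idea behind the Main Theorem is to regard $M=W/\Gamma$ as the boundary of a space that becomes a fibration over $X/\Gamma$ at infinity. We build this space as a mapping telescope $Z$. We show that $Z$ has a canonical controlled simple homotopy type, and that $(Z,M)$ satisfies controlled Poincar\'e duality. The torsion of the duality is $\tau(W)$, and the surgery obstruction of $M\times\ray\to Z$ is $\theta(W)$. If both vanish, then $Z$ can be replaced by a manifold. The boundary at infinity of that manifold approximately fibers, and it can be chosen $s$-cobordant to $M$. No torus stabilization is involved, so all the lower $K$-theory is absorbed into one $L$-group.

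The category $\cO$ comes from the continuously controlled description of assembly \cite{ACFP,CP,HP04,BFJR}. The telescope construction goes back to Mather \cite{Mather}, and our duality theorem is a controlled relative of Gottlieb's \cite{Gottlieb}. Quinn's end theorem and the injectivity of assembly are also the tools of the destabilization step in \cite{FLS}.

\section{Preliminary notions}\label{sec:prelim}

In this section we fix notation and state two results that we use without proof: the identification of the assembly maps, and Quinn's end and $h$-cobordism theorems. Manifolds are topological, and we use the foundations in \cite{KS}. \emph{The following hypothesis is in force for the rest of the paper.}

\begin{hypothesis}
The group $\Gamma$ acts properly, cocompactly and simplicially on a contractible triangulated $n$-manifold $X$. It acts cocompactly, freely and discontinuously on a connected manifold $W$ of dimension $m>4$. We write
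\[
M=W/\Gamma,\qquad \pi=\pi_1M,\qquad \Lambda=\pi_1W,\qquad \rho\colon E=(W\times X)/\Gamma\longrightarrow B=X/\Gamma .
\]
\end{hypothesis}

We subdivide $X$ so that no two vertices of a simplex lie in one orbit, and give it the path metric with standard simplices. Up to $\Gamma$-homotopy there is exactly one $\Gamma$-map $W\to X$. Its graph $M\to E$ is a homotopy inverse of the projection $E\to M$.

A proper $\Gamma$-map $p\colon W\to X$ is a \textbf{$\Gamma$-manifold approximate fibration ($\Gamma$-MAF)} if the following holds for every $\epsilon>0$. Given $\Gamma$-maps $f\colon A\to W$ and $F\colon A\times I\to X$ with $F_0=pf$, there is a $\Gamma$-homotopy $\wt F$ starting at $f$ such that $p\wt F$ is $\epsilon$-close to $F$.

\subsection{Control}

Put $Y=X\times\ray$, with coordinates $(x,t)$. We call $t$ the \emph{level}.

\begin{definition}\leavevmode
\begin{enumerate}
\item A family of subsets of $Y$ is \textbf{small} if for all $\epsilon,T>0$ there is $T'$ such that each member meeting $\{t\ge T'\}$ lies in $\{t\geq T\}$ and projects to a set of diameter $<\epsilon$ in $X$.
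\item A \textbf{controlled space} is a space $A$ with a regular $\pi$-cover $\wt A$ and a $\pi$-map $c\colon\wt A\to Y$. Maps are understood to be covered by $\pi$-maps. A map $f$ is \textbf{controlled} if the sets $\{c(a),c(fa)\}$ form a small family. A homotopy is controlled if its tracks form a small family. This defines \textbf{controlled equivalences}.
\item A \textbf{controlled complex} is a controlled space that is a finite-dimensional CW complex with small cells, on which $t$ is proper.
\item A controlled equivalence is \textbf{level-bounded} if it, an inverse, and the two homotopies can be taken to change $t$ by a bounded amount.
\end{enumerate}
\end{definition}

A $\pi$-map $\wt A\to X$ makes $A\times\ray$ a controlled space. The space $E\times\ray$ is always controlled by the projection $\wt W\times Y\to Y$.

\begin{lemma}\label{lem:straighten}
A controlled equivalence between two such products is controlled homotopic to one that preserves levels, as do its inverse and the homotopies.
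\end{lemma}

\begin{proof}
In each of these maps and homotopies, deform the level of the image linearly to the level of the argument. This does not change the coordinate $x$.
\end{proof}

\subsection{The obstruction category}

An object of $\cO$ is the free abelian group on a free $\pi$-set $S$, together with a $\pi$-map $c\colon S\to Y$ such that only finitely many orbits lie below each level. A morphism is a $\bz\pi$-homomorphism $\alpha$ for which the sets $\{c(s)\}\cup c(\operatorname{supp}\alpha(s))$ form a small family. Transposition, twisted by $w=w_1(M)$, is an involution on $\cO$.

The cellular chains $C(A)$ of the cover of a controlled complex $A$ form a complex over $\cO$. The objects of finite rank are the finitely generated based $\bz\pi$-modules. We write $\iota$ for the maps induced by their inclusion in $\cO$.

\begin{lemma}\label{lem:swindle}\leavevmode
\begin{enumerate}
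\item For every object $A$ there is a basis-preserving isomorphism $A\oplus C\cong C$ for some object $C$.
\item An automorphism that permutes the basis up to sign is zero in $K_1(\cO)$.
\item So is an automorphism that is block diagonal, if the blocks form a small family permuted freely by $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A^{(i)}$ be $A$ with all levels raised by $i$. For (1), take $C=\bigoplus_{i\ge1}A^{(i)}$. For (3), move each block to a single point. Then $\beta=\bigoplus_{i\geq0}\alpha^{(i)}$ is an automorphism in $\cO$, and it is isomorphic to $\alpha\oplus\beta$.

For (2), let $\alpha$ be a signed permutation of the basis of $A$. Form a second copy of $A$ in which each basis element $s$ is moved, in the coordinate $x$, to the midpoint of a geodesic from $s$ to $\alpha(s)$. Make these choices equivariantly. Let $\alpha^+$ be the signed permutation $\left(\begin{smallmatrix}0&\alpha\\-1&0\end{smallmatrix}\right)$ of the sum of the two copies, raised by one level. It has the same class as $\alpha$, and its steps in $X$ are half as long. Therefore $\beta=\alpha\oplus\alpha^+\oplus\alpha^{++}\oplus\cdots$ is an automorphism in $\cO$. Since $\beta=\alpha\oplus\beta^+$ and $[\beta^+]=[\beta]$, we get $[\alpha]=0$.
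\end{proof}

By (1) and (2), every chain equivalence over $\cO$ has a torsion in $K_1(\cO)$, and $\iota$ is defined on $\Wh(\pi)$. By (3), subdivision has zero torsion. An equivalence with zero torsion is called \emph{simple}.

A manifold with compact boundary and proper level function has a preferred simple type, that of a finely triangulated normal disc bundle. Small handle decompositions represent this type, and Poincar\'e duality is simple for it. These facts are proved in \cite[Essay III]{KS} by local constructions, which preserve control.

Let $\bK$ and $\bL$ be the Davis--L\"uck spectra for nonconnective $K$-theory and for $w$-twisted $\Li$-theory of integral group rings.

\begin{theorem}[{\cite[\S7]{HP04}, \cite{HPR}}]\label{thm:assembly}
The assembly maps $A_j$ fit into an exact sequence
\[
\cdots\to H_j^\pi(X;\bK)\xrightarrow{A_j}K_j(\bz\pi)\xrightarrow{\ \iota\ }K_j(\cO)\to H^\pi_{j-1}(X;\bK)\to\cdots,
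\]
and into the analogous sequence for $\Li$.
\end{theorem}

\subsection{Controlled ends}

The map $\rho\colon E\to B$ is a stratified system of fibrations. Let $\cS(\rho)$ be Quinn's coefficient system for it. Sizes in the next theorem are measured in $B$. A path in $X$ whose image in $B$ is small is itself small, uniformly, so for homotopies we may equally measure in $X$.

\begin{theorem}[Quinn {\cite[\S1]{Q2}}]\label{thm:quinn}\leavevmode
\begin{enumerate}
\item Let $N$ be a manifold of dimension $\ge6$ with compact boundary. Let $e\colon N\to E$ be a map such that the end of $N$ is tame over $B$ and has the local fundamental groups of $\rho$. There is an invariant $q_0\in H_0(B;\cS(\rho))$ that assembles to Siebenmann's end obstruction. If $q_0=0$, then $N=V\setminus M'$ for a compact manifold $V$ with $\partial V=\partial N\sqcup M'$, and $\rho e$ extends continuously over $V$.
\item For every $\epsilon>0$ there is $\delta>0$ such that the following holds for every closed manifold $M'$ of dimension $\geq5$ with a $(\delta,1)$-connected map to $E$. A $\delta$-$h$-cobordism on $M'$ has an invariant $q_1\in H_1(B;\cS(\rho))$, which is additive under composition and assembles to the Whitehead torsion. If $q_1=0$, the cobordism is an $\epsilon$-product. Every value of $q_1$ is realized by an $\epsilon$-$h$-cobordism.
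\end{enumerate}
\end{theorem}

Let $\mathbf{Wh}$ be the functor that sends a group $G$ to the cofiber of $BG_+\wedge\bK(\bz)\to\bK(\bz G)$. For $j\le1$, the groups $H_j(B;\cS(\rho))$ are the groups $H_j^\pi(X;\mathbf{Wh})$, compatibly with assembly; see \cite[\S\S5, 8]{Q2} and \cite[\S10]{HP04}, and compare \cite[\S4]{FLS}.

\begin{lemma}\label{lem:Whsequence}
The sequence $H_1(B;\cS(\rho))\to\Wh(\pi)\xrightarrow{\iota}K_1(\cO)$ is exact. If $A_0$ is injective, then so is $H_0(B;\cS(\rho))\to\wt K_0(\bz\pi)$.
\end{lemma}

\begin{proof}
Since $X$ is contractible, assembly over $X$ is an equivalence for the functor $G\mapsto BG_+\wedge\bK(\bz)$. So the assembly maps for $\bK$ and $\mathbf{Wh}$ have the same cofiber. This gives the first claim. It also shows that the boundary map $K_1(\cO)\to H_0(B;\cS(\rho))$ factors through $K_1(\cO)\to H_0^\pi(X;\bK)$. The latter map is zero when $A_0$ is injective.
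\end{proof}

\section{Controlled surgery}\label{sec:surgery}

\emph{Throughout Section~\ref{sec:surgery}, $Z$ is a controlled complex that is controlled equivalent to $E\times\ray$, and $\partial Z$ is a finite subcomplex.}

We call $(Z,\partial Z)$ a \emph{controlled Poincar\'e pair} of dimension $d$ if cap product with a locally finite class in $H^{lf}_d(Z,\partial Z;\bz^w)$ is a chain equivalence $C(Z,\partial Z)^{d-*}\to C(Z)$ over $\cO$. The pair is \emph{simple} if this equivalence is simple. A manifold with a proper map to $Z$ is controlled by composition. Normal bordisms are proper and are relative to the boundary.

\begin{theorem}\label{thm:surgery}
Let $(Z,\partial Z)$ be a simple controlled Poincar\'e pair of dimension $d\ge6$. Let $f\colon(N,\partial N)\to(Z,\partial Z)$ be a proper normal map of degree one that is a simple homotopy equivalence on the boundary. There is a normal bordism invariant $\sigma(f)\in L^s_d(\cO)$ that vanishes if and only if $f$ is normally bordant to a simple controlled equivalence. Attaching to the boundary a compact normal bordism with Wall obstruction $y\in L^s_d(\bz\pi)$ adds $\iota(y)$ to $\sigma(f)$.
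\end{theorem}

This is the theorem of controlled surgery of Ferry--Pedersen \cite{FP}, Hambleton--Pedersen \cite{HP91} and Pedersen \cite{Pedersen}, and we claim no originality for it. Since the isotropy groups of $\pi$ on $X$ may be infinite here, we go through the argument. We refer to Wall \cite{Wall} for the geometry of individual spheres, and to Ranicki \cite{Ranicki89,Ranicki92} for forms and formations over an additive category.

\subsection{Families of spheres}

A \emph{family} of spheres indexed by an object $P$ of $\cO$ assigns a map of a sphere into the cover to each basis element. The assignment is equivariant, and the images, together with the positions of the basis elements, are small. Families of discs and of homotopies are defined in the same way.

Since $\pi$ acts freely on the basis, a family is chosen one orbit at a time. In the quotient it is locally finite, so general position applies. Since $\wt Z$ is controlled equivalent to $\wt W\times Y$, families of pairs of points are joined by families of arcs, and families of loops bound families of discs.

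Call $f$ \emph{$j$-connected} if every family of maps $(D^i,S^{i-1})\to(Z,N)$ with $i\le j$ is compressed into $N$ by a family of homotopies. Let $K(f)$ be the desuspended algebraic mapping cone of $f$. As in \cite[\S2]{Wall}, duality in $N$ and $Z$ gives a simple equivalence $K(f)^{d-*}\simeq K(f)$. We write $P[j]$ for the object $P$ placed in degree $j$, and put $k=\lfloor d/2\rfloor$. Four facts will be used.

(H) \emph{Let $f$ be $j$-connected, with $j\ge2$. Then $K(f)$ is equivalent to a complex that vanishes below degree $j$. Homotopy classes of chain maps $P[j]\to K(f)$ correspond to homotopy classes of families $(D^{j+1},S^j)\to(Z,N)$.} Indeed, trading all the cells of one dimension at a time replaces $Z$ by $N$ with cells of dimension $>j$ attached. The cellular proof of the relative Hurewicz theorem then applies, because small connecting arcs exist and are unique up to small homotopy. In particular, a $2$-connected map with contractible kernel is a controlled equivalence.

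(I) \emph{For $j\le k$, such a family determines a family of framed immersed $j$-spheres, unique up to small regular homotopy.} This is \cite[Thm.~1.1]{Wall}, since immersion theory produces arbitrarily close approximations. If $2j<d$, the spheres are disjointly embedded by general position, and surgery is performed on all of them at once. Applying this to the relative cells of $Z$ as in \cite[Thm.~1.2]{Wall}, we can make $f$ $k$-connected. Likewise we can make a normal bordism $\lfloor(d+1)/2\rfloor$-connected.

(W) \emph{Take a family of framed immersed $r$-spheres, $r\ge3$, in a $2r$-manifold that maps $2$-connectedly to $Z$. Its double points define a morphism $\psi\colon P\to P^*$, up to terms $\chi-(-1)^r\chi^*$. This class is natural in $P$, and $\psi+(-1)^r\psi^*$ is the intersection form. If the class is zero, the family is regularly homotopic to a disjointly embedded one.} This is \cite[Thm.~5.2]{Wall}. Each Whitney circle lies in two members of the family, so the circles bound a family of discs. These discs are disjointly embedded by general position.

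(T) \emph{If a bordism of dimension $d+1$ is $i$-connected relative to one end, with $i\le d-3$, then its handles of index $\le i$ can be traded for handles of index $\le i+2$.} The usual procedure needs only the compressing homotopies and general position, and it is applied to all handles of one index at once; compare \cite[\S6]{Q1}.

\subsection{The obstruction}

\begin{proof}[Proof of Theorem~\ref{thm:surgery}]
Make $f$ $k$-connected. By duality, $K(f)$ is equivalent to a complex in degrees $k$ through $d-k$.

\emph{First suppose $d=2k$.} Then $K(f)$ is equivalent to a stably free object in degree $k$. After surgery on a trivial family of $(k-1)$-spheres, there is a simple equivalence $K(f)\simeq P[k]$ with $P$ in $\cO$. By (H), (I) and (W), the object $P$ carries a simple nonsingular quadratic form. Its class is $\sigma(f)$.

Consider a $k$-connected bordism between $k$-connected maps. By (T), applied from both ends, it has handles of index $k$ and $k+1$ only. Its middle level is thus obtained from either end by surgery on $(k-1)$-spheres. These families are trivial by (I), so the surgeries add simple hyperbolic forms. Hence $\sigma$ is a bordism invariant.

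If $\sigma(f)=0$, then after further trivial surgeries the form is simply isomorphic to a hyperbolic form on $Q\oplus Q^*$. By (W), the family indexed by $Q$ can be embedded. Surgery on it gives a map whose kernel is contractible with zero torsion, by the computation in \cite[Thm.~5.6]{Wall}.

\emph{Now suppose $d=2k+1$.} Call a family $U$ of framed embedded $k$-spheres in the kernel \emph{generating} if the trace $V$ of the surgeries on $U$ is $(k+1)$-connected over $Z$. Such families exist by (H) and (I). Let $P$ index $U$, and let $f'\colon N'\to Z$ be the other end of $V$. After adding trivial spheres to $U$, the kernel of $V$ is simply equivalent to $G[k+1]$ for an object $G$ of $\cO$.

The kernels of $(V,N)$ and $(V,N')$ are $P[k+1]$ and $P^*[k+1]$. We obtain maps $\gamma\colon G\to P$ and $\mu\colon G\to P^*$, whose cones are the kernels of $f$ and $f'$. The Mayer--Vietoris sequence of kernels,
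\[
0\to G\xrightarrow{(\gamma,\mu)}P\oplus P^*\to G^*\to0,
\]
is exact with zero torsion. The map $\gamma^*\mu$ is the intersection form of $V$, so by (W) it has the form $\psi-(-1)^k\psi^*$. Thus $G$ is a simple Lagrangian of the hyperbolic form $H(P)$. Let $\sigma(f)$ be the class of the formation $(H(P);P^*,G)$.

Suppose we enlarge $U$ by a family indexed by $P'$. Handle slides make the new spheres trivial in the kernel, so $\gamma$ becomes $\gamma\oplus1$. An isometry of the form $(y,z)\mapsto(y,z+(\nu-(-1)^k\nu^*)y)$ then splits off a trivial formation. Passing to the union of two generating families, we see that $\sigma(f)$ does not depend on $U$.

Read backwards, $V$ is the trace of a generating family for $f'$. Its formation is $(H(P);P,G)$, which has the same class. So $\sigma(f')=\sigma(f)$. If $f_0$ is obtained from $f$ by surgery on any family $U_0$ of $k$-spheres, choose $U$ disjoint from $U_0$ and generating for both maps. Surgery on $U_0\cup U$ and surgery on $U$ take $f$ and $f_0$ to the same map, so $\sigma(f_0)=\sigma(f)$.

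By (T), a $(k+1)$-connected bordism has handles of index $k+1$ and $k+2$ only. Seen from the far end, the latter are trivial $k$-handles, whose effect is undone by surgeries on $k$-spheres. Hence $\sigma$ is a bordism invariant.

If $\sigma(f)=0$, then after stabilization $P^*$ and $G$ have a common complementary Lagrangian, with zero torsion. That is, $\mu-(\nu-(-1)^k\nu^*)\gamma$ is a simple isomorphism for some $\nu\colon P\to P^*$. Change $U$ by a regular homotopy whose self-intersections realize $\nu$, using finger moves along a family of arcs. As in \cite[\S6]{Wall}, this replaces $\mu$ by the simple isomorphism just found. So $f'$ is a simple controlled equivalence.

In both parities a simple controlled equivalence has $\sigma=0$. The last assertion holds because the kernels add.
\end{proof}

\section{Telescopes}\label{sec:telescopes}

A \emph{telescope} is a controlled complex that is the mapping telescope of cellular maps $a_j\colon P_j\to P_{j+1}$ of finite complexes, $j\ge0$, with $t$ the telescope coordinate.

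Here is the basic example. Let $M'$ be a closed manifold with a $\pi$-cover and a $\pi$-map from the cover to $X$. Take successively finer subdivisions of a triangulated normal disc bundle of $M'$. Their telescope represents the preferred simple type of $M'\times\ray$.

\begin{definition}
A \textbf{model} for $W$ consists of a telescope $Z$, a level-bounded controlled equivalence $d\colon Z\to E\times\ray$, and a simple homotopy equivalence $M\to P_0$ whose composite with $d$ is homotopic to the graph. We write $\partial Z=P_0$.
\end{definition}

\subsection{Existence of models}

The next lemma extends the sliding dominations of \cite[Prop.~17.13]{HR} and \cite[\S7]{HK}.

\begin{lemma}\label{lem:sliding}
If $W$ is finitely dominated, there is a $\Gamma$-homotopy of $W\times X$, preserving the projection to $X$, from the identity to a map $r$ whose image in $E$ has compact closure.
\end{lemma}

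\begin{proof}
Let $v$ be a vertex of $X$, with stabilizer $H$. Up to homotopy, $W/H$ fibers over $BH$ with fiber $W$. The base and the fiber have finite type, so $W/H$ has finite type. Being finite-dimensional, it is finitely dominated \cite{Wall65}. Hence there is an $H$-homotopy $h_s$ from $\id_W$ to a map with relatively compact image.

Let $\lambda_v=\min\{1,(n+1)b_v\}$, where $b_v$ is the barycentric coordinate of $v$. For $g\in\Gamma$ and $x$ in the open star of $gv$, put
\[
r^v_s(w,x)=\bigl(g\,h_{s\lambda_v(g^{-1}x)}(g^{-1}w),\,x\bigr).
\]
Extend $r_s^v$ by the identity elsewhere. These open stars are disjoint, so $r^v_s$ is a well-defined $\Gamma$-homotopy over $X$.

Compose these homotopies, with one $v$ from each orbit of vertices, and let $r$ be the final map. A simplex of $X$ is covered by the closed sets on which $\lambda_{v'}=1$, for its vertices $v'$. Over such a set, one of the factors of $r$ has relatively compact image, and hence so does $r$.
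\end{proof}

\begin{proposition}\label{prop:model}
If $W$ is finitely dominated, then it has a model. One can arrange that $d(P_0)\subset E\times\{0\}$, and that $d$ and $d|\colon P_0\to E$ are equivalences with bounded displacement in $Y$ and $X$.
\end{proposition}

\begin{proof}
Choose a simple homotopy equivalence from $M$ to a finite complex $P_0$. Let $d_0\colon P_0\to M\to E$ be given by the graph, and let $i_0\colon E\to P_0$ be $r$ followed by the projection. Both composites are homotopic to the identity with bounded displacement in $X$. This is because $P_0$ and the closure of $r(E)$ are compact, and $r\simeq\id$ over $X$.

Let $j\ge1$. As $E$ is a manifold, the inclusion of the closure of $r(E)$ factors, up to a $(1/j)$-homotopy, through the nerve $P_j$ of a fine finite cover. We may take $\dim P_j\le m+n$. Precomposing with $r$ gives maps
\[
E\xrightarrow{\ i_j\ }P_j\xrightarrow{\ d_j\ }E
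\]
such that $d_ji_j$ is $(1/j)$-homotopic to the identity and the simplices of $P_j$ have size $<1/j$. All sizes are measured in $X$.

Let $Z$ be the telescope of cellular approximations to the maps $i_{j+1}d_j$. Mapping cylinders of homotopic maps are equivalent relative to their ends. So are the cylinder of a composite and the union of the cylinders of its factors. Using these moves in every interval, as in \cite{Mather}, we obtain
\[
E\times\ray\simeq\operatorname{Tel}(d_ji_j)\simeq\operatorname{Tel}(E\to P_0\to E\to P_1\to\cdots)\simeq Z.
\]
A bounded number of moves is made in each interval. The displacement in $X$ is bounded, and it is $O(1/j)$ near level $j$. So the composite has the required properties.
\end{proof}

\subsection{The simple type of a telescope}

\begin{proposition}\label{prop:simple}
Every level-bounded controlled equivalence $g\colon Z\to Z'$ of telescopes is simple.
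\end{proposition}

\begin{proof}
Write $C=\bigoplus_jC(P_j)$. Then $C(Z)$ is the mapping cone of $1-a\colon C\to C$, where $a$ raises the level by one. Use primes for $Z'$.

First, slide $g$ along the rays of $Z'$ until it raises all levels by one fixed integer. The part of $Z'$ below that level collapses, so we discard it and reindex. Now $g$ preserves levels. After a further small homotopy, it is given by cellular maps $u_j\colon P_j\to P'_j$ and homotopies $a'_ju_j\simeq u_{j+1}a_j$. Let $D=\bigoplus_jD_j$ be the mapping cone of $u\colon C\to C'$. As a based complex, the mapping cone of $g$ is the cone of $1-\alpha\colon D\to D$, where $\alpha$ is a chain map that raises the level by one.

Second, this cone has a contraction that changes levels by at most some integer $\ell\geq2$. So the inclusion of $D_j$ is null-homotopic in the part of the cone between levels $j-\ell$ and $j+\ell$. That part retracts onto $D_{j+\ell}$ by powers of $\alpha$ with exponent at most $2\ell$. Composing, we obtain a null-homotopy of $\alpha^\ell$ over $\cO$ that raises levels by exactly $\ell$.

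Third, write $D=Q\oplus Q'$, where $Q$ is the sum of the $D_j$ with $\ell\mid j$. The $Q'$-block of $1-\alpha$ is unipotent and triangular with $\ell-1$ diagonal blocks. Finitely many elementary block operations therefore take $1-\alpha$ to $(1-\alpha^\ell)|_Q\oplus1$. This map is homotopic to the identity, so its torsion is zero.
\end{proof}

\subsection{Recognizing approximate fibrations}

\begin{lemma}\label{lem:toMAF}
Let $M'$ be a closed manifold with a $\pi$-cover, let $W'$ be the associated $\Gamma$-cover, and let $p\colon W'\to X$ be a $\Gamma$-map. Control $M'\times\ray$ by $p$. If it is controlled equivalent to $E\times\ray$, then $p$ is a $\Gamma$-MAF.
\end{lemma}

\begin{proof}
The map $p$ is proper because $M'$ is compact. By Lemma~\ref{lem:straighten}, there are paths of $\Gamma$-maps
\[
G_t=(G^W_t,G^X_t)\colon W'\to W\times X,\qquad G'_t\colon W\times X\to W',
\]
with the following behavior as $t\to\infty$. The maps $G^X_t$ converge uniformly to $p$. The maps $pG'_t$ converge uniformly to the projection. There are $\Gamma$-homotopies $\id\simeq G'_tG_t$ whose size tends to zero.

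Let $(f,F)$ be a $\Gamma$-homotopy lifting problem with test space $A$, and let $0<\epsilon<1$. Put $\widehat F(a,s)=G'_t(G_t^Wf(a),F(a,s))$. For large $t$, the map $p\widehat F$ is $\epsilon$-close to $F$. Also $f$ is joined to $\widehat F_0$ by a $\Gamma$-homotopy of size $<\epsilon$. To see this, follow the homotopy $\id\simeq G'_tG_t$, and then the path $u\mapsto G'_t(G^W_tf,G^X_uf)$ for $t\le u\le\infty$.

Define $\eta(a)>0$ by the equation $\eta+\diam F(\{a\}\times[0,\eta])=\epsilon$. This function is continuous and invariant. On $[0,\eta(a)]$, run through the homotopy from $f$ to $\widehat F_0$ and then through $\widehat F(a,-)|_{[0,\eta(a)]}$. On $[\eta(a),1]$, use $\widehat F$. The result solves the problem with error at most $3\epsilon$.
\end{proof}

\begin{lemma}\label{lem:fromMAF}
Let $p\colon W\to X$ be a $\Gamma$-map that is an approximate fibration. Then $W$ is finitely dominated. If $M\times\ray$ is controlled by $p$, the graph of $p$ gives a controlled equivalence $G\colon M\times\ray\to E\times\ray$.
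\end{lemma}

\begin{proof}
An approximate lift of a contraction of $X$ deforms $W$ into a compact set. So $W$ is finitely dominated.

If $U\subset X$ is open and contractible, then $p^{-1}(U)\to W$ is a weak equivalence \cite[\S12]{HTW}. So on covers $G$ is a weak equivalence globally, and also over each set $U\times(T,\infty)$. Such sets $U$ exist uniformly at all small scales. Consider a controlled map from a pair of controlled complexes to the mapping cylinder of $G$, relative to its source. By induction over skeleta, working on one orbit of cells at a time, it can be compressed into the source with control.

Thus $G$ induces a bijection on controlled homotopy classes of maps from any controlled complex. Its source and target are equivalent to controlled complexes, the latter by Proposition~\ref{prop:model}. The lemma follows.
\end{proof}

\section{Poincar\'e duality and the two obstructions}\label{sec:duality}

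\emph{Throughout Section~\ref{sec:duality}, we assume that $W$ is finitely dominated.}

\subsection{Locally constant complexes}

For $x\in X$, let $U(x,\epsilon,T)$ be the product of the open $\epsilon$-ball about $x$ with $(T,\infty)$. In this subsection, homology means the homology of the underlying complex of abelian groups.

\begin{definition}
A finite-dimensional complex over $\cO$ is \textbf{locally constant} if for all $\epsilon,T>0$ there are $\delta,T'>0$ such that, for all $x\in X$:
\begin{enumerate}
\item[(a)] every homology class is represented by a cycle supported in $U(x,\epsilon,T)$;
\item[(b)] every boundary supported in $U(x,\delta,T')$ is the boundary of a chain supported in $U(x,\epsilon,T)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:localglobal}
A chain map $f\colon C\to C'$ of locally constant complexes that induces an isomorphism on homology is a chain equivalence over $\cO$.
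\end{lemma}

\begin{proof}
The cone of $f$ is acyclic. We check that it satisfies (b). Take a cycle $(y,z)$ of the cone, so that $\partial y=0$ and $fy=\partial z$. Suppose it is supported near $x$ at high levels. Since $f$ is injective on homology, $y$ is a boundary. By (b) for $C$, we have $y=\partial y'$ with $y'$ supported nearby. Then $z-fy'$ is a cycle. Since $f$ is surjective on homology, (a) for $C$ lets us change $y'$ by a nearby cycle so that $z-fy'$ is a boundary. By (b) for $C'$, it bounds nearby. Each of these steps is uniform in $x$.

Now construct a contraction $h$ of the cone by induction on degree. For one basis element $s$ in each orbit, choose a chain $h(s)$ that bounds the cycle $s-h\partial s$. Acyclicity makes this possible. By (b), the choices can be made so that $h$ is a morphism of $\cO$.
\end{proof}

\subsection{Duality for a model}

The projection $E\to M$ makes a model $(Z,\partial Z)$ properly homotopy equivalent to $(M\times\ray,M)$. Let $[Z]$ correspond to the fundamental class.

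\begin{theorem}\label{thm:duality}
A model $(Z,\partial Z)$ is a controlled Poincar\'e pair of dimension $m+1$. Any two models are related by a simple controlled equivalence of pairs that is compatible with the maps from $M$.
\end{theorem}

\begin{proof}
Given two models, compose $d$ with an inverse of $d'$. The result is level-bounded, hence simple by Proposition~\ref{prop:simple}. By a homotopy supported in a compact set, we make it restrict to the simple equivalence $P_0\to P_0'$ determined by $M$. This proves the second assertion. So we may take $Z$ as in Proposition~\ref{prop:model}.

A cellular diagonal approximation can be carried by the closures of cells. Cap product with $[Z]$ is then a chain map $C(Z,\partial Z)^{m+1-*}\to C(Z)$ over $\cO$. It is an isomorphism on homology, by Poincar\'e duality for the manifold $\wt M\times\ray$. By Lemma~\ref{lem:localglobal}, it remains to show that both complexes are locally constant.

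Let $U=U_0\times(T,\infty)$, where $U_0\subset X$ is open and contractible. The inclusion $\wt W\times U\subset\wt W\times Y$ is a homology isomorphism. Every sufficiently small ball in $X$ lies in such a set $U_0$ of small diameter. Transporting cycles and chains by the controlled equivalence $d$ proves (a) and (b) for $C(Z)$.

The dual complex consists of the finitely supported cochains on the cover of $(Z,\partial Z)$. Equivalently, it consists of the finitely supported relative cochains on $\wt Z/\Lambda$ with local coefficients in $\bz\Lambda$. The space $\wt Z/\Lambda$ is proper over $Y$. For a space $A$ over $Y$ with a $\Lambda$-cover, and an open set $U\subset Y$, put
\[
h^*(A|U)=\operatorname*{colim}_{J\subset U\ \text{compact}}H^*\bigl(A,\ c^{-1}(Y\setminus J)\cup t^{-1}(0);\,\bz\Lambda\bigr).
\]
The homology of the dual complex is $h^*(\wt Z/\Lambda\,|\,Y)$. Since $d$ and $d|P_0$ are bounded equivalences, the five lemma identifies this group with $h^*(W\times Y\,|\,Y)$.

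Polyhedral sets $J$ are cofinal in the colimit. So the K\"unneth theorem shows that $h^*(W\times Y\,|\,U)$ is the cohomology of
\[
C^*(W;\bz\Lambda)\otimes C^*_c(U,U\cap\partial Y).
\]
For $U=U_0\times(T,\infty)$ as above, extension by zero $C^*_c(U)\to C^*_c(Y,\partial Y)$ is a quasi-isomorphism. Indeed, $U$ and the interior of $Y$ are both contractible $(n+1)$-manifolds. Therefore $h^*(W\times Y\,|\,U)\to h^*(W\times Y\,|\,Y)$ is an isomorphism. Transporting cocycles and cochains by $d$, its inverse and the homotopies proves (a) and (b) for the dual complex.
\end{proof}

\subsection{The obstructions}

The map $M\to\partial Z$ extends to a proper map $F\colon M\times\ray\to Z$. The extension is unique up to proper homotopy relative to $M$, since $M\times\ray$ deformation retracts to $M$ and proper functions to $\ray$ form a convex set. The map $F$ is a proper homotopy equivalence, so it is canonically a normal map of degree one. It need not be a controlled equivalence.

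\begin{definition}
Let $\tau(W)\in K_1(\cO)$ be the torsion of the duality map of a model. If $\tau(W)=0$, let $\theta(W)=\sigma(F)\in L^s_{m+1}(\cO)$.
\end{definition}

By Theorem~\ref{thm:duality}, neither invariant depends on the model.

\begin{proposition}\label{prop:necessary}
If some $\Gamma$-map $p\colon W\to X$ is an approximate fibration, then $W$ is finitely dominated and $\tau(W)$, $\theta(W)$ vanish.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:fromMAF} and \ref{lem:straighten}, $W$ is finitely dominated and the telescope of subdivisions representing $M\times\ray$ is a model. This model has the simple type of a manifold, so $\tau(W)=0$. For it, $F$ can be taken to be a simple controlled equivalence, so $\theta(W)=0$.
\end{proof}

\section{Approximate fibering}\label{sec:fibering}

The goal of this section is the following converse of Proposition~\ref{prop:necessary}.

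\begin{theorem}\label{thm:sufficient}
Suppose that $A_0\colon H_0^\pi(X;\bK)\to K_0(\bz\pi)$ is injective. If $W$ is finitely dominated and $\tau(W)$, $\theta(W)$ vanish, then there is a $\Gamma$-MAF $W\to X$.
\end{theorem}

We first record which $h$-cobordisms preserve approximate fibering. The argument is Quinn's construction of a new completion of an end.

\begin{lemma}\label{lem:hcob}
Let $M'$ be a closed $m$-manifold with a map $p$ that satisfies the hypotheses of Lemma~\ref{lem:toMAF}. Let $(V;M',M_1)$ be an $h$-cobordism with $\iota\,\tau(V,M')=0$. Then the $\Gamma$-cover of $M_1$ admits a $\Gamma$-MAF to $X$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Whsequence}, the torsion $\tau(V,M')$ is the image of some $y\in H_1(B;\cS(\rho))$. The controlled equivalence provides $(\delta,1)$-connected maps $M'\to E$ for every $\delta$. By Theorem~\ref{thm:quinn}(2), there are $h$-cobordisms $(V_j;M',M_j)$ with invariant $y$, whose sizes tend to zero as fast as we wish. Since $h$-cobordisms are classified by their torsion, we may take $V_1=V$.

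On the $\Gamma$-cover of $M_j$, let $p_j$ be the composite of $p$ with the retraction to $M'$. It is an $\epsilon_j$-fibration, where $\epsilon_j\to0$.

Choose a small $h$-cobordism $V'_{j+1}$ on $M_{j+1}$ with invariant $-y$. Then $V_{j+1}\cup V'_{j+1}$ is a small product, which identifies the far end of $V'_{j+1}$ with $M'$. So $V'_{j+1}\cup V_j$ is a small $h$-cobordism from $M_{j+1}$ to $M_j$ with invariant zero. It is a small product, and it gives a homeomorphism $k_j\colon M_j\to M_{j+1}$. We arrange that $p_{j+1}k_j$ is $2^{-j}$-close to $p_j$ on covers.

The maps $p_jk_{j-1}\cdots k_1$ converge uniformly to a $\Gamma$-map. The limit is an approximate fibration, by the Limit Lemma of \cite[\S3.3]{HK}. It is a $\Gamma$-MAF by Lemmas~\ref{lem:fromMAF} and \ref{lem:toMAF}, applied with $M_1$ in place of $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sufficient}]
First, we do surgery. Let $Z$ be a model. By Theorem~\ref{thm:surgery}, there is a manifold $N$ of dimension $m+1$ with $\partial N=M$ and a simple controlled equivalence $g\colon N\to Z$ that extends $M\to\partial Z$. In particular, the inclusion $M\subset N$ is a homotopy equivalence.

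Second, we check the hypotheses of the end theorem. Let $G=dg\colon N\to E\times\ray$, let $G'$ be a controlled inverse, and let $e\colon N\to E$ be the first component of $G$. Since $G$ is a controlled equivalence, the end of $N$ has the local fundamental groups of $\rho$.

For tameness, we need arbitrarily small homotopies, supported arbitrarily near the end, that deform $N$ into a compact set. Choose large levels $T_1<T_2<T_3$. Apply the homotopy $\id\simeq G'G$, damped so that it is stationary below $T_1$ and complete above $T_2$. Now consider the homotopy of $E\times\ray$ that lowers $t$ to $\min\{t,T_3\}$ and applies Lemma~\ref{lem:sliding}. It preserves $x$ and ends in a compact set. Insert it between $G$ and $G'$, damped so that it is stationary below $T_2$ and complete above $T_3$. The resulting deformation has the required properties when $T_1$ is large.

Third, we complete the end. Its fundamental group is $\pi$, and its Siebenmann obstruction is the finiteness obstruction of $N\simeq M$, which is zero. By Lemma~\ref{lem:Whsequence}, it follows that $q_0=0$. Theorem~\ref{thm:quinn}(1) and a collar give
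\[
N=V\cup_{M'}\bigl(M'\times\ray\bigr),
\]
where $V$ is compact and $\rho e$ converges uniformly along the rays of the collar.

Let $W'$ be the $\Gamma$-cover of $M'$. Connected subsets of $X$ with small image in $B$ are small. So the coordinate $x$ also converges uniformly along the rays, to a $\Gamma$-map $p\colon W'\to X$. Thus the control on the collar is equivalent to the product control defined by $p$.

The inclusion of $M'$ in $N$ is a homotopy equivalence, because $N$ is properly homotopy equivalent to $M\times\ray$. So $(V;M',M)$ is an $h$-cobordism. The inclusion $j\colon M'\times\ray\to N$ is therefore a controlled equivalence, with torsion $\iota\,\tau(V,M')$. Since $Gj$ is a controlled equivalence, $p$ satisfies the hypotheses of Lemma~\ref{lem:toMAF}.

Fourth, we compute the torsion. By Lemma~\ref{lem:straighten}, the equivalence $Gj$ is controlled homotopic to a level-bounded one. Hence so is $gj\colon M'\times\ray\to Z$. Its source and target are represented by telescopes, so $gj$ is simple by Proposition~\ref{prop:simple}. As $g$ is simple too, we obtain
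\[
\iota\,\tau(V,M')=\tau(j)=0 .
\]

Finally, Lemma~\ref{lem:hcob} applies to $(V;M',M)$. The $\Gamma$-cover of $M$ induced from $V$ is $W$ with its given action. So $W$ admits a $\Gamma$-MAF to $X$.
\end{proof}

\section{The obstruction groups}\label{sec:groups}

\begin{lemma}\label{lem:injective}
Suppose that $X$ classifies proper $\Gamma$-actions and that $\Gamma$ satisfies the $K$-theoretic Farrell--Jones conjecture. Then every $A_j$ is injective, and
\[
K_j(\cO)\cong\operatorname{coker}A_j\cong H^\pi_j(\Evc,X;\bK).
\]
\end{lemma}

\begin{proof}
On $\Gamma$-spaces, $H^\pi_*(-;\bK)$ is the $\Gamma$-homology theory with coefficients in an additive $\Gamma$-category \cite[\S11]{LS}. The conjecture says that $H_j^\pi(\Evc;\bK)\to K_j(\bz\pi)$ is an isomorphism. The map $H_j^\pi(X;\bK)\to H_j^\pi(\Evc;\bK)$ is split injective by \cite[Thm.~0.1]{LS}. Now apply Theorem~\ref{thm:assembly}.
\end{proof}

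\begin{proof}[Proof of Theorem~\ref{thm:groups}]
The first isomorphism in (1) is Lemma~\ref{lem:injective}. The second follows from the $L$-theoretic conjecture and Theorem~\ref{thm:assembly}. The group $\Li_*(\cO)$ is the colimit of the sequence
\[
L^s_*(\cO)=L_*^{\langle2\rangle}(\cO)\to L_*^{\langle1\rangle}(\cO)\to L_*^{\langle0\rangle}(\cO)\to\cdots.
\]
By the Rothenberg sequences \cite{Ranicki92}, \cite[\S4]{CP}, the relative groups of the map $L^{\langle j+1\rangle}\to L^{\langle j\rangle}$ are $\widehat H^*(C_2;K_j(\cO))$. By Lemma~\ref{lem:swindle}, reduced and unreduced $K$-groups agree here. This completes the proof of (1).

For (2), let $V\le\Gamma$ have type I. Its preimage in $\pi$ has the form $G\rtimes\bz$, where $G$ is the preimage of a finite group. By the Wang sequence for twisted Laurent extensions \cite{Ranicki73}, the $\Li$-assembly map of $G\rtimes\bz$ over $\br$ is an isomorphism. If there are no subgroups of type II, the transitivity principle \cite{LR} now gives $\Li_*(\cO)=0$. So the kernels of the maps $L^s_{m+1}(\cO)\to L^{\langle j\rangle}_{m+1}(\cO)$ form the required filtration.

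For (3), orientability excludes subgroups of type II. By Lemma~\ref{lem:injective}, the involution on $K_j(\cO)$ is induced from that on $K_j(\bz\pi)$. By \cite[Thm.~0.2]{LS}, the module $K_j(\cO)$ is induced from the trivial group, so its Tate cohomology vanishes. Now apply (2).

In a hyperbolic group, each infinite virtually cyclic subgroup lies in a unique maximal one, which is its own normalizer. In the absence of $2$-torsion these maximal subgroups have type I. Orienting one in each conjugacy class proves orientability.
\end{proof}

For hyperbolic $\Gamma$, the groups in Theorem~\ref{thm:groups}(1) are direct sums over the conjugacy classes of maximal infinite virtually cyclic subgroups \cite{LW}. A subgroup of type I contributes two twisted Nil groups in $K$-theory and nothing in $\Li$-theory. A subgroup of type II contributes a Waldhausen Nil group \cite{Waldhausen} and a Cappell UNil group \cite{Cappell}.

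\begin{proof}[Proof of Corollary~\ref{cor:seifert}]
Every subgroup of $\pi$ is torsion-free and satisfies the conjectures. So its assembly maps for the trivial family are isomorphisms, in $K$-theory and in $\Li$-theory \cite{LR}. Applied to the isotropy groups of $X$, this shows that $E\pi\times X\to X$ is an isomorphism in both homology theories. Applied to $\pi$, it shows that $E\pi\times X\to\mathrm{pt}$ is one as well. Hence the assembly maps in Theorem~\ref{thm:assembly} are isomorphisms.

Therefore $K_*(\cO)=0$ and $\Li_*(\cO)=0$. The Rothenberg sequences give $L^s_*(\cO)=0$. Now apply Theorem~\ref{thm:sufficient} and Lemma~\ref{lem:fromMAF}.
\end{proof}

The second obstruction can be varied within a simple homotopy type.

\begin{proposition}\label{prop:realize}
Suppose that $W$ is finitely dominated and $\tau(W)=0$. For each $y\in L^s_{m+1}(\bz\pi)$ there is a closed manifold $M_y$, simple homotopy equivalent to $M$, whose $\Gamma$-cover $W_y$ satisfies $\tau(W_y)=0$ and $\theta(W_y)=\theta(W)+\iota(y)$.
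\end{proposition}

\begin{proof}
By Wall realization \cite[Thms.~5.8, 6.5]{Wall}, there is a normal bordism $V$ with obstruction $y$ between a simple equivalence $M_y\to M$ and the identity. A model $Z$ for $W$ is also a model for $W_y$, so $\tau(W_y)=0$. The normal map $V\cup(M\times\ray)\to Z$ has obstruction $\theta(W)+\iota(y)$. Since $[Z,\partial Z;G/TOP]=0$, it is normally bordant, relative to $M_y$, to the map that defines $\theta(W_y)$.
\end{proof}

\section{Dihedral fibering over the circle}\label{sec:dihedral}

\emph{Throughout Section~\ref{sec:dihedral}, $\Gamma=D_\infty$ and $X=\br$.} The Farrell--Jones conjectures hold trivially for this group.

\begin{proof}[Proof of Theorem~\ref{thm:dihedral}]
The $D_\infty$-action on $W$ is free. Passing to covers identifies the maps $C_2$-homotopic to $f$ with $D_\infty$-maps $W\to\br$, and any two such maps are joined by a linear homotopy. A $C_2$-MAF lifts to an approximate fibration, and a $D_\infty$-MAF descends to a $C_2$-MAF \cite[\S\S1, 8]{HK}. So (1) follows from Theorem~\ref{thm:main}.

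The conditions in (2) are necessary: take the fibers over $0$ and $\frac12$. Conversely, let $p\colon W\to\br$ be a $D_\infty$-MAF. Let $F_0$ and $F_1$ be cross-sections invariant under $R$ and $TR$, respectively.

First, choose $L$ with $F_0\subset p^{-1}[-L,L]$. Take a compactly supported isotopy of $(0,\infty)$ that carries $(0,L+1]$ into $(0,\frac15)$. Cover it approximately by an isotopy of $W$ \cite[\S2.5]{HK}, and cut that isotopy off by the isotopy extension theorem \cite{EK}. This yields a compactly supported isotopy of $p^{-1}(0,\infty)$ that carries $p^{-1}(0,L]$ into $p^{-1}(0,\frac14)$. Extend it to $W$ by $R$-equivariance. We may thus assume that $F_0\subset p^{-1}(-\frac14,\frac14)$. In the same way, we may assume that $F_1\subset p^{-1}(\frac14,\frac34)$.

Second, the translates of $F_0$ and $F_1$ are now disjoint. The region $V$ between $F_0$ and $F_1$ is an $h$-cobordism and a fundamental domain for $D_\infty$. If $\Wh(\pi_1W)=0$, it is a product. Otherwise, use the compactly supported isotopy from $F_0$ to $F_1$. Choose a translate $F$ of $F_0$ that lies to the left of its support. The regions from $F$ to $F_0$ and from $F$ to $F_1$ are homeomorphic relative to $F$, so they have the same torsion. By additivity, $V$ has zero torsion and is again a product.

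Finally, a product structure gives a projection $V\to[0,\frac12]$. Its $D_\infty$-equivariant extension $W\to\br$ is a fiber bundle projection, and it descends to the required map.
\end{proof}

\begin{example}\label{ex:cappell}
We end by showing that the change of action in the theorem of \cite{HK} cannot be avoided. Let $m\equiv1\pmod4$ with $m>4$. Let $W=S^{m-1}\times\br$, with $R(z,s)=(-z,-s)$ and $T(z,s)=(z,s+1)$. Then $\pi=D_\infty$, the character $w$ is trivial, and $\theta(W)=0$.

Here $K_*(\cO)=0$ by \cite{Waldhausen}. Cappell's splitting theorem \cite{Cappell} then shows that $\iota$ maps $L^s_{m+1}(\bz D_\infty)$ onto
\[
L^s_{m+1}(\cO)\cong\UNil_{m+1}(\bz;\bz,\bz),
\]
which is an infinite group. By Proposition~\ref{prop:realize}, every element of this group is $\theta(W_y)$ for some free cocompact $D_\infty$-manifold $W_y\simeq S^{m-1}$. The quotients $M_y$ are Cappell's manifolds homotopy equivalent to $\br P^m\#\br P^m$ \cite{Cappell2}.

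By \cite{HK}, each $W_y$ admits a $D_\infty$-MAF to $\br$ for some action. By Theorem~\ref{thm:main}, it admits one for the given action exactly when $\iota(y)=0$.
\end{example}

\begin{thebibliography}{99}

\bibitem{ACFP} D.~R. Anderson, F.~X. Connolly, S.~C. Ferry, and E.~K. Pedersen. Algebraic $K$-theory with continuous control at infinity. \emph{J. Pure Appl. Algebra}, 94:25--47, 1994.

\bibitem{BFJR} A.~Bartels, F.~T. Farrell, L.~E. Jones, and H.~Reich. On the isomorphism conjecture in algebraic $K$-theory. \emph{Topology}, 43:157--213, 2004.

\bibitem{Cappell2} S.~E. Cappell. On connected sums of manifolds. \emph{Topology}, 13:395--400, 1974.

\bibitem{Cappell} S.~E. Cappell. Unitary nilpotent groups and Hermitian $K$-theory, I. \emph{Bull. Amer. Math. Soc.}, 80:1117--1122, 1974.

\bibitem{CP} G.~Carlsson and E.~K. Pedersen. Controlled algebra and the Novikov conjectures for $K$- and $L$-theory. \emph{Topology}, 34:731--758, 1995.

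\bibitem{EK} R.~D. Edwards and R.~C. Kirby. Deformations of spaces of imbeddings. \emph{Ann. of Math. (2)}, 93:63--88, 1971.

\bibitem{Farrell} F.~T. Farrell. The obstruction to fibering a manifold over a circle. \emph{Indiana Univ. Math. J.}, 21:315--346, 1971/72.

\bibitem{FJ} F.~T. Farrell and L.~E. Jones. A topological analogue of Mostow's rigidity theorem. \emph{J. Amer. Math. Soc.}, 2:257--370, 1989.

\bibitem{FLS} F.~T. Farrell, W.~L\"uck, and W.~Steimle. Approximately fibering a manifold over an aspherical one. \emph{Math. Ann.}, 370:669--726, 2018. arXiv:1603.07934.

\bibitem{FP} S.~C. Ferry and E.~K. Pedersen. Epsilon surgery theory. In \emph{Novikov conjectures, index theorems and rigidity, Vol.~2}, London Math. Soc. Lecture Note Ser. 227, pages 167--226, 1995.

\bibitem{Gottlieb} D.~H. Gottlieb. Poincar\'e duality and fibrations. \emph{Proc. Amer. Math. Soc.}, 76:148--150, 1979.

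\bibitem{HP91} I.~Hambleton and E.~K. Pedersen. Bounded surgery and dihedral group actions on spheres. \emph{J. Amer. Math. Soc.}, 4:105--126, 1991.

\bibitem{HP04} I.~Hambleton and E.~K. Pedersen. Identifying assembly maps in $K$- and $L$-theory. \emph{Math. Ann.}, 328:27--57, 2004.

\bibitem{HPR} I.~Hambleton, E.~K. Pedersen, and D.~Rosenthal. Assembly maps for group extensions in $K$-theory and $L$-theory with twisted coefficients. \emph{Pure Appl. Math. Q.}, 8:175--197, 2012.

\bibitem{HK} B.~Hughes and Q.~Khan. Dihedral manifold approximate fibrations over the circle. \emph{Geom. Dedicata}, 148:191--243, 2010. arXiv:0903.1094.

\bibitem{HR} B.~Hughes and A.~Ranicki. \emph{Ends of complexes}. Cambridge Tracts in Mathematics 123, 1996.

\bibitem{HTW} C.~B. Hughes, L.~R. Taylor, and E.~B. Williams. Bundle theories for topological manifolds. \emph{Trans. Amer. Math. Soc.}, 319:1--65, 1990.

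\bibitem{Illman} S.~Illman. Existence and uniqueness of equivariant triangulations of smooth proper $G$-manifolds with some applications to equivariant Whitehead torsion. \emph{J. Reine Angew. Math.}, 524:129--183, 2000.

\bibitem{KS} R.~C. Kirby and L.~C. Siebenmann. \emph{Foundational essays on topological manifolds, smoothings, and triangulations}. Ann. of Math. Stud. 88, 1977.

\bibitem{LR} W.~L\"uck and H.~Reich. The Baum--Connes and the Farrell--Jones conjectures in $K$- and $L$-theory. In \emph{Handbook of $K$-theory}, pages 703--842. Springer, 2005.

\bibitem{LS} W.~L\"uck and W.~Steimle. Splitting the relative assembly map, Nil-terms and involutions. \emph{Ann. K-Theory}, 1:339--377, 2016. arXiv:1501.02602.

\bibitem{LW} W.~L\"uck and M.~Weiermann. On the classifying space of the family of virtually cyclic subgroups. \emph{Pure Appl. Math. Q.}, 8:497--555, 2012.

\bibitem{Mather} M.~Mather. Counting homotopy types of manifolds. \emph{Topology}, 4:93--94, 1965.

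\bibitem{Pedersen} E.~K. Pedersen. Continuously controlled surgery theory. In \emph{Surveys on surgery theory, Vol.~1}, Ann. of Math. Stud. 145, pages 307--321, 2000.

\bibitem{Q1} F.~Quinn. Ends of maps, I. \emph{Ann. of Math. (2)}, 110:275--331, 1979.

\bibitem{Q2} F.~Quinn. Ends of maps, II. \emph{Invent. Math.}, 68:353--424, 1982.

\bibitem{Ranicki73} A.~Ranicki. Algebraic $L$-theory, III: twisted Laurent extensions. In \emph{Algebraic $K$-theory, III}, Lecture Notes in Math. 343, pages 412--463, 1973.

\bibitem{Ranicki89} A.~Ranicki. Additive $L$-theory. \emph{$K$-Theory}, 3:163--195, 1989.

\bibitem{Ranicki92} A.~Ranicki. \emph{Lower $K$- and $L$-theory}. London Math. Soc. Lecture Note Ser. 178, 1992.

\bibitem{Waldhausen} F.~Waldhausen. Algebraic $K$-theory of generalized free products. \emph{Ann. of Math. (2)}, 108:135--256, 1978.

\bibitem{Wall65} C.~T.~C. Wall. Finiteness conditions for CW-complexes. \emph{Ann. of Math. (2)}, 81:56--69, 1965.

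\bibitem{Wall} C.~T.~C. Wall. \emph{Surgery on compact manifolds}. Amer. Math. Soc., second edition, 1999.

\bibitem{Weinberger} S.~Weinberger. \emph{The topological classification of stratified spaces}. University of Chicago Press, 1994.

\end{thebibliography}

\end{document}
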